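\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diver}{\operatorname{div}}

\title{\textbf{The Keller--Osserman problem\\ under volume growth alone}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find necessary and sufficient conditions for the inequality $\Delta^\varphi u\ge f(u)l(|\nabla u|)$ to have the Liouville property on all complete Riemannian and sub-Riemannian manifolds with a given regular volume growth. Nothing is assumed on the curvature, and $\varphi$ and $l$ are subject to no homogeneity or growth condition. The answer is not the classical Keller--Osserman condition, which can be insufficient on a surface of finite area. For example, with $f$ positive and non-decreasing, $\Delta u\ge f(u)$ has no positive solution on any manifold satisfying Grigor'yan's volume condition if and only if
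\[
\int^{+\infty}\Big(\frac1{\log t}\int_t^{+\infty}\frac{\mathrm ds}{f(s)}\Big)^{1/2}\frac{\mathrm dt}{t}<+\infty .
\]
This reduces to the condition of Keller and Osserman when $f(t)/t$ is non-decreasing. The main tool is a radialization principle that needs no symmetry: a solution on an arbitrary manifold yields a radial solution on a model manifold obeying the same volume constraint.
\end{abstract}

\section{Introduction and main results}

We begin with the geometric setting and the notation.

Let $M$ be a connected smooth manifold without boundary. We endow it with a smooth subbundle of $TM$ satisfying H\"ormander's condition, a smooth scalar product $\langle\,,\rangle$ on this subbundle, and a measure $\mu$ with smooth positive density. We write $\nabla$ for the horizontal gradient and $\diver$ for the divergence with respect to $\mu$. The Carnot--Carath\'eodory distance from a fixed origin is denoted by $r$, and $B_R=\{r<R\}$. By a \emph{complete manifold} we mean such a structure in which closed balls are compact. Complete Riemannian manifolds, the Heisenberg group and all Carnot groups are examples. A \emph{model} is $\R^n$, $n\ge2$, with a smooth complete rotationally symmetric Riemannian metric and its Riemannian measure.

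Set $\R^+=(0,+\infty)$ and $\R_0^+=[0,+\infty)$. The \emph{$\varphi$-Laplacian} is the operator
\[
\Delta^\varphi u=\diver\big(|\nabla u|^{-1}\varphi(|\nabla u|)\nabla u\big),
\]
where, throughout the paper,
\begin{equation}\label{Phi}\tag{$\Phi$}
\varphi\in C^0(\R_0^+)\cap C^1(\R^+),\qquad \varphi(0)=0,\qquad \varphi'>0\ \text{ on }\R^+ .
\end{equation}
The choices $\varphi(t)=t^{p-1}$ and $\varphi(t)=t/\sqrt{1+t^2}$ give the $p$-Laplacian $\Delta_p$ and the mean curvature operator. We study the inequality
\begin{equation}\label{main}
\Delta^\varphi u\ge f(u)\,l(|\nabla u|)
\end{equation}
under the assumptions
\begin{equation}\label{F}\tag{$F$}
f\in C^0(\R^+),\qquad f>0,\qquad f\text{ non-decreasing};
\end{equation}
\begin{equation}\label{L}\tag{$L$}
l\in C^0(\R_0^+),\qquad l>0\ \text{ on }\R^+ .
\end{equation}
A \emph{solution} is a continuous function on $M$, with locally bounded horizontal gradient, that satisfies the inequality weakly on $\{u>0\}$. It is \emph{non-trivial} if it is non-constant and positive somewhere. The \emph{Liouville property} is the absence of non-trivial solutions. It forces non-negative solutions to be constant, and to vanish if $l(0)>0$.

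For $\Delta u\ge f(u)$ on $\R^n$ this property was characterized by Keller \cite{Kel} and Osserman \cite{Oss}. For \eqref{main} their condition becomes
\begin{equation}\label{KO}\tag{$KO$}
\frac1{K^{-1}(F(t))}\in L^1(+\infty),\qquad
K(t)=\int_0^t\frac{s\varphi'(s)}{l(s)}\dd s,\quad F'=f,
\end{equation}
provided that $K$ is a homeomorphism of $\R_0^+$. Magliaro, Mari, Mastrolia and Rigoli \cite{MMMR} proved, under structural conditions on $\varphi$ and $l$, that \eqref{KO} gives the Liouville property on the Heisenberg group. See \cite{BM} for Carnot groups. On Riemannian manifolds, \eqref{KO} has been combined with lower bounds on the Ricci curvature, from Cheng and Yau \cite{CY} to \cite{MRS} and \cite{BMPR}; see also \cite[Remark 1.7]{BCMMPR}. These arguments use barriers, and so they need second derivatives of a distance or of a homogeneous norm.

Condition \eqref{KO} does not mention the underlying space. It is therefore natural to ask how much geometry it really requires, a question stressed in \cite{AMR} and \cite{BMPR}. If only the volume of balls is controlled, barriers are not available. The results that we know in this setting are those of Pigola, Rigoli and Setti \cite{PRS} and of Bianchini, Mari, Pucci and Rigoli \cite{BMPR}, which are the closest to ours. Like the related theorems in \cite{FS,AMR}, they are proved with test functions. They require power-like bounds on $\varphi$ and $\varphi/l$, and that $f$ dominate a supercritical power.

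In this paper we solve the problem under volume growth for general $\varphi$, $f$ and $l$. The answer consists of two conditions. The first depends only on the inequality. Set
\[
\Psi(t)=\frac{\varphi(t)}{l(t)},\qquad t\in\R^+ .
\]
Call a function $\theta:\R^+\to\R_0^+$ \emph{admissible} if it is non-decreasing and $\frac1{y\,\theta(y)}\in L^1(+\infty)$. It may vanish on a bounded interval. For such a $\theta$ let
\[
K_\theta(t)=\theta(\varphi(t))\,\Psi(t),\qquad
K_\theta^{-1}(y)=\inf\{t>0: K_\theta(t)\ge y\},
\]
with the conventions $\inf\emptyset=+\infty$ and $1/\infty=0$.

\begin{definition}
The \textbf{\emph{uniform Keller--Osserman condition}} for \eqref{main} is
\begin{equation}\label{KOs}\tag{$KO^*$}
\frac1{K_\theta^{-1}(f(t))}\in L^1(+\infty)\qquad\text{for some admissible }\theta .
\end{equation}
\end{definition}

If $\varphi$ is bounded, \eqref{KOs} always holds, because $\theta$ may vanish on the range of $\varphi$.

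The second condition involves the volume. A \emph{growth function} is a non-decreasing function $W$ on $\R_0^+$ with $W(t)\ge\log(2+t)$. It is \emph{regular} if $t^{-\delta}W(t)$ is eventually non-decreasing for some $\delta>0$. For $C\ge1$ put $W_C(t)=C\,W(Ct)$. We say that $M$ \emph{has growth $W$} if, for some $C\ge 1$,
\[
\log\mu(B_R)\le W_C(R)\qquad\text{for all }R>0 .
\]

\begin{definition}
Condition $(V_W)$ holds if, for every $C\ge1$ and $t_0>0$, the first order system
\begin{equation}\label{V}
\Psi(y')\ge\frac{t}{W_C(t)}\,f(y),\qquad \varphi(y')\ge e^{-W_C(t)}\qquad\text{a.e. on }[t_0,+\infty)
\end{equation}
has no positive, increasing, locally Lipschitz solution $y$.
\end{definition}

The first inequality is the radial form of \eqref{main}, with the second order term deleted and $\Delta r$ replaced by $W_C(r)/r$. The second one plays no role in the examples below. Our main result is the following.

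\begin{theorem}\label{th_main}
Assume \eqref{Phi}, \eqref{F}, \eqref{L}, and let $W$ be a growth function.
\begin{itemize}
\item[i)] If \eqref{KOs} and $(V_W)$ hold, then \eqref{main} has the Liouville property on every complete manifold with growth $W$.
\item[ii)] If \eqref{KOs} fails, then in each dimension $n\ge2$ there is a model of finite volume on which \eqref{main} has a positive non-constant $C^1$ solution.
\item[iii)] If $(V_W)$ fails and $W$ is regular, then in each dimension $n\ge2$ there is a model with growth $W$ that carries such a solution.
\end{itemize}
Hence, for regular $W$, the Liouville property holds on all complete manifolds with growth $W$ if and only if \eqref{KOs} and $(V_W)$ are satisfied.
\end{theorem}

The proof rests on a reduction to the radial case, which is valid for the much larger class of inequalities
\begin{equation}\label{gen}
\Delta^\varphi u\ge\cB(r,u,|\nabla u|).
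\end{equation}
Here $\cB$ may change sign. We only ask that
\begin{equation}\label{B}\tag{$B$}
\begin{cases}
\cB\in C^0(\R_0^+\times\R^+\times\R_0^+)\text{ is non-increasing in the first variable;}\\
\text{on each compact set, }\cB(t,s,v)\ge-c\,\varphi(v)\text{ for some constant }c .
\end{cases}
\end{equation}

\begin{theorem}\label{th_rad}
Assume \eqref{Phi} and \eqref{B}, let $\zeta:\R_0^+\to\R^+$ be non-increasing, and let $n\ge2$. The following are equivalent:
\begin{itemize}
\item[i)] \eqref{gen} has a non-trivial solution on some complete manifold with $\int\zeta(r)\dd\mu<+\infty$;
\item[ii)] \eqref{gen} has a positive, non-constant, radial $C^1$ solution on some $n$-dimensional model with $\int\zeta(r)\dd\mu<+\infty$.
\end{itemize}
\end{theorem}

To prove this we restrict $u$ to one of its own gradient lines. Along that line \eqref{gen} becomes a radial inequality, in which the cross-section of a thin flow tube takes the place of the area of spheres. On average, the tubes cannot have more volume than $M$. Representing a rough vector field by a measure on curves is an idea of Smirnov \cite{Smi}, and our approximation scheme is the one used for the superposition principle in \cite[Chapter 8]{AGS}. Path decompositions have recently been used by Gu, Hao, Huang and Sun \cite{GHHS1,GHHS2} to obtain criteria for Lane--Emden inequalities and for stochastic completeness on graphs. See \cite{QSX} for an account of related volume tests on manifolds.

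Up to exponential growth, and for the usual data, only \eqref{KOs} matters.

\begin{corollary}\label{cor}
Assume \eqref{Phi}, \eqref{F}, \eqref{L}. Suppose that $\varphi$ and $f$ are unbounded and that $\Psi(t)\to0$ as $t\to0^+$. Then \eqref{KOs} is equivalent to the Liouville property on all complete manifolds of at most exponential volume growth. It is also equivalent to the Liouville property on all complete Riemannian surfaces of finite area.
\end{corollary}

The first class contains every connected Lie group with a left-invariant structure. As an example, take the exponentially harmonic operator, $\varphi(t)=te^{t^2}$, and $l\equiv1$. Then \eqref{KOs} says that $[\log(2+f)]^{-1/2}\in L^1(+\infty)$. To see this, use $\theta(y)=y$ in one direction, and the fact that admissible functions diverge at infinity in the other.

For the $p$-Laplacian both conditions are explicit, and we can compare \eqref{KOs} with \eqref{KO}.

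\begin{theorem}\label{th_p}
Let $p>1$, $0\le q<p-1$ and $\chi=p-1-q$, and assume \eqref{F}. For the inequality
\begin{equation}\label{plap}
\Delta_pu\ge f(u)|\nabla u|^q
\end{equation}
the following are equivalent:
\begin{itemize}
\item[i)] the Liouville property holds on every complete manifold such that
\begin{equation}\label{grig}
\Big(\frac{R}{\log(2+\mu(B_R))}\Big)^{1/\chi}\notin L^1(+\infty);
\end{equation}
\item[ii)] it holds on every complete Riemannian surface of finite area;
\item[iii)] $\displaystyle\int^{+\infty}\Big(\frac1{\log t}\int_t^{+\infty}\frac{\mathrm ds}{f(s)^{1/\chi}}\Big)^{\frac{\chi}{1+\chi}}\frac{\mathrm dt}t<+\infty$.
\end{itemize}
Condition iii) implies \eqref{KO}, and the two are equivalent if $f(t)/t^\chi$ is eventually non-decreasing. There are smooth strictly increasing functions $f$ that satisfy \eqref{KO} but not iii). Finally, if $W$ is a regular growth function with $(t/W)^{1/\chi}\in L^1(+\infty)$, then for every $f$ the Liouville property fails on some model with growth $W$.
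\end{theorem}

For $\chi=1$, \eqref{grig} is Grigor'yan's condition for stochastic completeness \cite{Gri}, a property that concerns bounded solutions. Thus, for convex $f$ with $f(0)=0$, the Keller--Osserman Liouville theorem holds on every manifold that passes Grigor'yan's test. For merely increasing $f$ it can fail even when the volume is finite. In the examples, thin necks make the gradient grow without any help from $f$.

We stress that necessity always refers to a class of manifolds. On a single space, such as $\R^n$ or the Heisenberg group, the weaker condition \eqref{KO} may suffice.

In Section \ref{sec_more} we allow a weight, a non-monotone $f$, and a negative gradient term as in the second class of inequalities of \cite{MMMR}. The results are Theorem \ref{th_more} and Proposition \ref{pr_nat}.

\section{Preliminaries}

This section introduces the one-dimensional objects that replace radial solutions, and collects elementary facts on volumes and weak solutions. The Lebesgue measure of $E\subset\R$ is written $|E|$.

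\subsection{Radial functions, profiles and volumes}

On the model with metric $\mathrm dt^2+\varrho(t)^2\mathrm d\vartheta^2$, an increasing radial function $u=\alpha(r)$ satisfies
\begin{equation}\label{radial}
\Delta^\varphi u=(\varphi(\alpha'))'+(n-1)\frac{\varrho'}{\varrho}\,\varphi(\alpha').
\end{equation}
We read the radial equation backwards: the function $\alpha$ is given, and the area of spheres is the unknown.

\begin{definition}
A \textbf{\emph{profile}} is a locally Lipschitz function $\alpha:[t_0,+\infty)\to\R^+$, with $t_0>0$, such that $\alpha'>0$ a.e. and $1/\varphi(\alpha')\in L^1_{\rm loc}([t_0,+\infty))$. Its \textbf{\emph{density}} for \eqref{gen} is
\begin{equation}\label{density}
a(t)=\frac{e^{G(t)}}{\varphi(\alpha'(t))},\qquad\text{where}\quad
G(t)=\int_{t_0}^t\frac{\cB(s,\alpha(s),\alpha'(s))}{\varphi(\alpha'(s))}\dd s .
\end{equation}
\end{definition}

By construction, $(a\varphi(\alpha'))'=a\,\cB(t,\alpha,\alpha')$. For inequality \eqref{main} we have $G'=f(\alpha)/\Psi(\alpha')>0$.

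\begin{lemma}\label{lem_vol}
Let $M$ be a complete manifold.
\begin{itemize}
\item[i)] $M$ has growth $W$ if and only if $\int_Me^{-W_C(r)}\dd\mu<+\infty$ for some $C\ge1$.
\item[ii)] $M$ has growth $W^M(R)=\log(2+R+\mu(B_R))$. Let $\chi>0$ and $\sigma<1+\chi$. If $(R^{1-\sigma}/W^M(R))^{1/\chi}\in L^1(+\infty)$, then the same holds with $\log(2+\mu(B_R))$ in place of $W^M(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If the integral equals $I<+\infty$, then $\mu(B_R)\le Ie^{W_C(R)}$, and $I$ is absorbed by enlarging $C$. Conversely, let $\log\mu(B_R)\le W_C(R)$ and $C'=2C+2$. Then
\[
\int_Me^{-W_{C'}(r)}\dd\mu\le\mu(B_1)+\sum_{k\ge1}e^{W_C(2k)-W_{C'}(k)}\le\mu(B_1)+\sum_{k\ge1}(2+k)^{-2}.
\]

ii) The first claim is clear. For the second, integration over $[R/2,R]$ and monotonicity give $W^M(R)\ge cR^{1+\chi-\sigma}$ for large $R$. Since $W^M(R)\le\log(1+R)+\log(2+\mu(B_R))$, it follows that $W^M(R)\le2\log(2+\mu(B_R))$ for large $R$.
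\end{proof}

\subsection{Weak solutions}

Let $v\in C^0(M)$ have distributional horizontal gradient in $L^\infty_{\rm loc}$. By Friedrichs' lemma \cite{Fri} and a partition of unity, there are smooth functions $v_j$ such that
\begin{equation}\label{approx}
v_j\to v\ \text{ locally uniformly},\qquad \nabla v_j\to\nabla v\ \text{ in }L^1_{\rm loc}.
\end{equation}
If $v\ge0$ has compact support, the $v_j$ can be taken non-negative and supported in any given neighbourhood of that support. If $\nabla v=0$, then all brackets of horizontal fields annihilate $v$, and so $v$ is constant.

A solution of \eqref{gen} is a function $u$ in this class such that
\begin{equation}\label{weak}
-\int_M\frac{\varphi(|\nabla u|)}{|\nabla u|}\langle\nabla u,\nabla\xi\rangle\dd\mu\ge\int_M\cB(r,u,|\nabla u|)\,\xi\dd\mu
\end{equation}
for all $0\le\xi\in C_0^\infty(\{u>0\})$. The first integrand is zero where $\nabla u=0$. By \eqref{approx}, we may also use continuous $\xi\ge0$ with bounded horizontal gradient and compact support in $\{u>0\}$. We fix a locally bounded Borel representative of $\nabla u$.

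\begin{lemma}\label{lem_X}
Assume \eqref{B}. Let $u$ be a non-trivial solution of \eqref{gen}, and let $0<c<\sup u$. Put $U=\{u>c,\ \nabla u\ne0\}$, and define $X=|\nabla u|^{-1}\varphi(|\nabla u|)\nabla u$ on $U$ and $X=0$ elsewhere. Then $\mu(U)>0$ and
\[
\diver X\ge\mathbf 1_U\,\cB(r,u,|\nabla u|)\qquad\text{weakly on }M .
\]
\end{lemma}

\begin{proof}
Choose $\lambda\in C^1(\R)$ with $\lambda=0$ on $(-\infty,0]$, $\lambda'>0$ on $\R^+$ and $\lambda(+\infty)=1$. The function $\lambda(u-c)$ is not constant, so $\mu(U)>0$. Given $0\le\xi\in C^\infty_0(M)$, test \eqref{weak} with $\lambda(j(u-c))\xi$. The term containing $\lambda'$ is non-positive and can be dropped from the left-hand side. Letting $j\to\infty$ we obtain $\diver X\ge\mathbf 1_{\{u>c\}}\cB$. By \eqref{B}, $\cB\ge0$ where $\nabla u=0$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{th_rad}}

The implication ii) $\Rightarrow$ i) is trivial. The converse is the combination of Propositions \ref{pr_profile} and \ref{pr_model} below. The field $X$ is only measurable, so we first construct a substitute for its flow.

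\subsection{Flow lines}

In this subsection we work in $\R^N$, with Euclidean norm $\|\cdot\|$ and Euclidean divergence.

\begin{proposition}\label{pr_flow}
Let $\nu$ be a Radon measure on $\R^N$, and let $b$ be a Borel vector field with $\|b\|\le1$. Let $\kappa\in L^1_{\rm loc}(\nu)$ be Borel and locally bounded from below. Let $\eta\ge0$ be Borel, with compact support and $\int\eta\dd\nu=1$. Suppose that
\[
\diver(b\nu)\ge(\kappa+\eta)\nu
\]
in the sense of distributions. Then there is a probability measure $\pi$ on the $1$-Lipschitz curves $\gamma:\R_0^+\to\R^N$, with initial points in a fixed compact set, such that for all Borel $\psi\ge0$:
\begin{itemize}
\item[a)] $\displaystyle\int\!\!\int_0^T\psi(\gamma(s))\dd s\dd\pi\le C_T\int\psi\dd\nu$ for each $T>0$, with $C_T$ independent of $\psi$;
\item[b)] $\pi$-a.e. curve satisfies $\dot\gamma=b(\gamma)$ a.e.;
\item[c)] $\displaystyle\int\!\!\int_0^{+\infty}\psi(\gamma(s))\exp\Big(\int_0^s\kappa(\gamma)\Big)\dd s\dd\pi\le\int\psi\dd\nu$.
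\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: smooth flows.} Let $j_\eps$, $0<\eps\le1$, be standard mollifiers. For a scalar or vector valued $w\in L^1_{\rm loc}(\nu)$ set
\[
\rho_\eps=\nu*j_\eps+\eps,\qquad w_\eps=\frac{(w\nu)*j_\eps}{\rho_\eps}.
\]
The field $b_\eps$ is smooth and $\|b_\eps\|\le1$, so it has a global flow $\phi_s$. Moreover $\diver(\rho_\eps b_\eps)\ge(\kappa_\eps+\eta_\eps)\rho_\eps$. Liouville's formula gives, for $s\ge0$,
\[
\rho_\eps(\phi_sx)\det D\phi_s(x)\ge\rho_\eps(x)\exp\int_0^s(\kappa_\eps+\eta_\eps)(\phi_tx)\dd t .
\]
With the change of variables $y=\phi_sx$ we deduce
\begin{multline*}
\int\psi(\phi_sx)\,e^{\int_0^s\kappa_\eps(\phi_tx)\dd t}\,\eta_\eps(x)\rho_\eps(x)\dd x\\
\le\int\psi(y)\Big[\eta_\eps(\phi_{-s}y)\,e^{-\int_0^s\eta_\eps(\phi_{-t}y)\dd t}\Big]\rho_\eps(y)\dd y .
\end{multline*}
The bracket is the $s$-derivative of $-\exp(-\int_0^s\eta_\eps(\phi_{-t}y)\dd t)$, so its integral over $s\in\R^+$ is at most $1$. Let $\pi_\eps$ be the image of the probability measure $\eta_\eps\rho_\eps\dd x$ under the map $x\mapsto(\phi_sx)_{s\ge0}$. We have shown that
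\begin{equation}\label{ceps}
\int\!\!\int_0^{+\infty}\psi(\gamma(s))\exp\Big(\int_0^s\kappa_\eps(\gamma)\Big)\dd s\dd\pi_\eps\le\int\psi\rho_\eps\dd x .
\end{equation}

All these curves start in a fixed ball $\{\|x\|\le R_0\}$. Up to time $T$ they stay in $Q_T=\{\|x\|\le R_0+T\}$, where $\kappa_\eps$ is bounded from below uniformly in $\eps$. Hence
\begin{equation}\label{aeps}
\int\!\!\int_0^T\psi(\gamma(s))\dd s\dd\pi_\eps\le C_T\int_{Q_T}\psi\rho_\eps\dd x .
\end{equation}

\emph{Step 2: the limit.} The set $\Gamma$ of $1$-Lipschitz curves starting in $Q_0$ is a compact metric space under locally uniform convergence. So $\pi_\eps\rightharpoonup\pi$ along a sequence $\eps\to0$. From \eqref{aeps} we get a) for continuous compactly supported $\psi\ge0$. This is an inequality between Radon measures, so it extends to Borel $\psi\ge0$.

Fix $T$. For Borel $w\in L^1_{\rm loc}(\nu)$, let $I_w\gamma\in C^0([0,T])$ be the function $s\mapsto\int_0^sw(\gamma)$. By a), it is defined for $\pi$-a.e. $\gamma$. We claim that the law of $(\gamma,I_{w_\eps}\gamma)$ under $\pi_\eps$ converges weakly to the law of $(\gamma,I_w\gamma)$ under $\pi$.

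Let $z$ be continuous on $\R^N$. We have
\[
|w_\eps-z|(x)\,\rho_\eps(x)\le\int|w(y)-z(x)|\,j_\eps(x-y)\dd\nu(y)+\eps|z(x)| .
\]
Together with \eqref{aeps} and the uniform continuity of $z$ on $Q_{T+1}$, this gives
\[
\limsup_{\eps\to0}\int\|I_{w_\eps}\gamma-I_z\gamma\|_\infty\dd\pi_\eps\le C_T\int_{Q_{T+1}}|w-z|\dd\nu .
\]
By a), the right-hand side also bounds $\int\|I_w\gamma-I_z\gamma\|_\infty\dd\pi$. Let $\mathcal F$ be bounded and $1$-Lipschitz on $\Gamma\times C^0([0,T])$. Since $\gamma\mapsto\mathcal F(\gamma,I_z\gamma)$ is continuous, we obtain
\[
\limsup_{\eps\to0}\Big|\int\mathcal F(\gamma,I_{w_\eps}\gamma)\dd\pi_\eps-\int\mathcal F(\gamma,I_w\gamma)\dd\pi\Big|\le2C_T\int_{Q_{T+1}}|w-z|\dd\nu .
\]
The last integral can be made arbitrarily small, and the claim follows.

Take $w=b$. The closed set $\{(\gamma,I):I=\gamma-\gamma(0)\text{ on }[0,T]\}$ has full measure for each $\eps$, hence also in the limit. This proves b).

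Take $w=\kappa$, and let $\psi\ge0$ be continuous with compact support. The functional $(\gamma,I)\mapsto\int_0^T\psi(\gamma)e^{I}\dd s$ is continuous and non-negative. By lower semicontinuity and \eqref{ceps}, its integral with respect to the limit law is at most $\int\psi\dd\nu$. We extend this to Borel $\psi$ as before and let $T\to+\infty$. This proves c).
\end{proof}

\subsection{Construction of the profile}

\begin{proposition}\label{pr_profile}
Assume \eqref{Phi} and \eqref{B}, and let $\zeta>0$ be non-increasing. Suppose that \eqref{gen} has a non-trivial solution on a complete manifold with $\int_M\zeta(r)\dd\mu<+\infty$. Then there is a profile with $\int_{t_0}^{+\infty}\zeta a\dd t<+\infty$.
\end{proposition}

\begin{proof}
By Whitney's theorem we regard $M$ as a closed submanifold of $\R^N$. Over compact subsets of $M$, the norms $|\cdot|$ and $\|\cdot\|$ of horizontal vectors are comparable. Take $c$, $U$ and $X$ from Lemma \ref{lem_X}, and choose $R$ with $\mu(U\cap B_R)>0$. Let $\nu=\|X\|\mu$. On $U$ define
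\[
b=\frac X{\|X\|},\qquad \eta=A\,\mathbf 1_{B_R}\langle\nabla u,b\rangle,\qquad
\kappa=\frac{\cB(r,u,|\nabla u|)}{\|X\|}-\eta ,
\]
and extend these by zero to $\R^N$. The constant $A>0$ is fixed by $\int\eta\dd\nu=1$. The function $\kappa$ belongs to $L^1_{\rm loc}(\nu)$, and it is locally bounded from below by \eqref{B}. Lemma \ref{lem_X} says that $\diver(b\nu)\ge(\kappa+\eta)\nu$. Let $\pi$ be given by Proposition \ref{pr_flow}. Then $\pi$-a.e. curve $\gamma$ has the following three properties.

First, by a) and b), $\gamma(s)\in U$ and $\dot\gamma(s)=b(\gamma(s))$ for a.e. $s$. As $M$ is closed, $\gamma$ is a horizontal curve in $M$, and $u\circ\gamma\ge c$.

Second, $u\circ\gamma$ is locally Lipschitz and
\begin{equation}\label{chain}
(u\circ\gamma)'=\langle\nabla u,\dot\gamma\rangle=|\nabla u|\,|\dot\gamma|>0\qquad\text{a.e.}
\end{equation}
Indeed, take $u_j$ as in \eqref{approx}. Then $\nabla u_j\to\nabla u$ in $L^1_{\rm loc}(\nu)$. By a), along a subsequence, $\int_0^T|\nabla u_j-\nabla u|(\gamma)\dd s\to0$ for all $T$ and $\pi$-a.e. $\gamma$. So we can pass to the limit in the chain rule for $u_j$.

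Third, by c) with $\psi=\mathbf 1_U\,\zeta(r)/\|X\|$,
\begin{equation}\label{finite}
\int_0^{+\infty}\frac{\zeta(r(\gamma))}{\|X(\gamma)\|}\exp\Big(\int_0^s\kappa(\gamma)\Big)\dd s<+\infty .
\end{equation}

Fix one such curve. Set $t_0=1+r(\gamma(0))$ and $t=t_0+\int_0^s|\dot\gamma|$, so that $r(\gamma)\le t$. This change of parameter is locally bi-Lipschitz. Its range is all of $[t_0,+\infty)$. Otherwise $\gamma$ would stay in a compact ball, where $|\dot\gamma|$ is bounded away from zero because $\|\dot\gamma\|=1$, and $t$ would diverge after all.

Let $\alpha(t)=u(\gamma(s(t)))$. By \eqref{chain} we have $\alpha'=|\nabla u|(\gamma)$, and therefore
\[
\frac{\mathrm ds}{\|X(\gamma)\|}=\frac{\mathrm dt}{|X(\gamma)|}=\frac{\mathrm dt}{\varphi(\alpha')} .
\]
Since $\kappa$ is locally bounded from below, \eqref{finite} shows that $1/\varphi(\alpha')$ is locally integrable. Thus $\alpha$ is a profile. The function $u\circ\gamma$ is positive and increasing, so
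\[
\int_0^{+\infty}\eta(\gamma)\dd s=A\int_{\{\gamma\in B_R\}}(u\circ\gamma)'\dd s\le A\sup_{B_R}u .
\]
From $r(\gamma)\le t$ and the monotonicity of $\cB$ and $\zeta$ we now get
\[
\int_0^s\kappa(\gamma)\ge G(t)-A\sup_{B_R}u,\qquad \zeta(r(\gamma))\ge\zeta(t).
\]
Inserting these in \eqref{finite} gives $\int_{t_0}^{+\infty}\zeta a\dd t<+\infty$.
\end{proof}

\subsection{Construction of the model}

\begin{proposition}\label{pr_model}
Assume \eqref{Phi} and \eqref{B}, and let $\zeta>0$ be non-increasing. Suppose that some profile satisfies $\int_{t_0}^{+\infty}\zeta a\dd t<+\infty$. Then statement ii) of Theorem \ref{th_rad} holds for each $n\ge2$.
\end{proposition}

\begin{proof}
We first make $\alpha$ smooth. We modify $\alpha'$ on each interval $J_k=[t_0+k,t_0+k+1]$, in two steps, without changing its integral over $J_k$. In the first step we replace $\alpha'$ by $\max\{\alpha',\delta\}$ with $\delta$ small. We restore the integral by subtracting a constant on a fixed set of positive measure where $\alpha'$ is bounded away from zero. In the second step we approximate the result a.e., keeping positive upper and lower bounds, by smooth functions with the same integral that equal $1$ near $\partial J_k$.

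By dominated convergence, the changes in $1/\varphi(\alpha')$ and in $G'$ can be made arbitrarily small in $L^1(J_k)$. So we can arrange that $G$ changes by at most $1$ everywhere and that $\zeta a$ remains integrable. We may thus assume that $\alpha$ is smooth, with $\alpha'>0$.

Let $A>0$ be an upper bound for $\cB$ on $[0,1]\times[\alpha(t_0)/2,\alpha(t_0)]\times[0,1]$. Extend $\alpha$ to a function in $C^1(\R_0^+)\cap C^2(\R^+)$ such that
\[
\alpha(0)=\alpha(t_0)/2,\qquad \alpha'>0\ \text{ on }\R^+,\qquad \varphi(\alpha'(t))=At\ \text{ for small }t .
\]
The function
\[
Z=\frac{\cB(t,\alpha,\alpha')-(\varphi(\alpha'))'}{\varphi(\alpha')}
\]
is continuous on $\R^+$ and non-positive near $0$. It equals $a'/a$ for $t\ge t_0$. Choose $\lambda\in C^\infty(\R^+)$ with
\[
\lambda\ge Z\ \text{ on }\R^+,\qquad \lambda=\frac{n-1}t\ \text{ near }0,\qquad \lambda\le Z+e^{-t}\ \text{ for }t\ge t_0 .
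\]
Define $\varrho>0$ by $(n-1)\varrho'/\varrho=\lambda$ and $\varrho(t)=t$ near $0$. The metric $\mathrm dt^2+\varrho^2\mathrm d\vartheta^2$ is smooth and complete on $\R^n$. For $t\ge t_0$ we have $\varrho^{n-1}\le Ca$, so $\zeta(r)$ is integrable.

The function $u=\alpha(r)$ is positive, non-constant and $C^1$. The field $\varphi(\alpha')\nabla r$ is $C^1$, since it equals $Ax$ near the origin. By \eqref{radial} and $\lambda\ge Z$, $u$ solves \eqref{gen}.
\end{proof}

\section{Proof of Theorem \ref{th_main}}

In this section $\cB(t,s,v)=f(s)l(v)$, which satisfies \eqref{B}.

\subsection{Non-existence}\label{ss_non}

Assume \eqref{KOs}, and suppose that there is a non-trivial solution on a complete manifold with growth $W$. We show that $(V_W)$ fails. By Lemma \ref{lem_vol} and Proposition \ref{pr_profile}, there are a constant $C\ge1$ and a profile $\alpha$ such that
\begin{equation}\label{budget}
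\int_{t_0}^{+\infty}\frac{e^{G-W_C}}{\varphi(\alpha')}\dd t<+\infty,\qquad G'=\frac{f(\alpha)}{\Psi(\alpha')} .
\end{equation}

\emph{Step 1: the set $\{G>2W_C\}$ has finite measure.} By \eqref{budget}, the set
\[
E_1=\{\varphi(\alpha')<e^{G-W_C}\}
\]
has finite measure. Let $\theta$ be as in \eqref{KOs}, and put $E_2=\{\alpha'\ge1,\ K_\theta(\alpha')\ge f(\alpha)\}$. On $E_2$ we have $\alpha'\ge\max\{1,K_\theta^{-1}(f(\alpha))\}$. Hence
\begin{equation}\label{E2}
|E_2|\le\int_0^{+\infty}\frac{\mathrm ds}{\max\{1,K_\theta^{-1}(f(s))\}}<+\infty .
\end{equation}
Fix $T\ge\max\{t_0,\varphi(1)\}$ with $\theta(T)>0$. Let $E_3$ be the set of $t\ge T$ outside $E_1\cup E_2$ at which $G>2W_C$. On $E_3$,
\[
\varphi(\alpha')\ge e^{G/2}\ge e^{W_C}\ge T .
\]
Thus $\alpha'\ge1$ there, and consequently $K_\theta(\alpha')<f(\alpha)$. This means that
\[
G'>\theta(\varphi(\alpha'))\ge\theta(e^{G/2})\qquad\text{a.e. on }E_3 .
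\]
Since $G$ is increasing,
\[
|E_3|\le\int_{E_3}\frac{G'}{\theta(e^{G/2})}\dd t\le2\int_T^{+\infty}\frac{\mathrm dy}{y\,\theta(y)}<+\infty .
\]
This completes Step 1.

\emph{Step 2: a solution of \eqref{V}.} For large $R$, Step 1 provides a point of $[2R,4R]$ at which $G\le2W_C$. Therefore
\begin{equation}\label{dyadic}
\int_R^{2R}G'\dd t\le G(2R)\le2W_C(4R).
\end{equation}
It follows that the subset of $[R,2R]$ where $G'>8W_C(4R)/R$ has measure at most $R/4$. Hence, for $j\ge j_0$, there is a set $S_j\subset[2^j,2^{j+1}]\setminus E_1$ with $|S_j|=2^{j-1}$ on which
\begin{equation}\label{good}
\frac{f(\alpha)}{\Psi(\alpha')}\le\frac{8W_C(2^{j+2})}{2^j},\qquad \varphi(\alpha')\ge e^{-W_C(2^{j+1})} .
\end{equation}

We now delete the times outside $S=\bigcup_{j\ge j_0} S_j$. For $t\ge t_1=2^{j_0-1}$ put
\[
\tau(t)=\sup\{x\ge t_0:|S\cap[t_0,x]|\le t-t_1\},\qquad
y(t)=\alpha(t_0)+\int_{t_1}^t\alpha'(\tau(s))\dd s .
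\]
The map $\tau$ is increasing, and it carries Lebesgue measure to Lebesgue measure on $S$. It sends a.e. point of $[2^{j-1},2^j]$ into $S_j$. So $y$ is locally Lipschitz, $y'=\alpha'\circ\tau$ a.e., and $0<y\le\alpha\circ\tau$. By \eqref{F} and \eqref{good},
\[
\frac{f(y)}{\Psi(y')}\le\frac{8W_C(8t)}t=\frac{W_{8C}(t)}t,\qquad \varphi(y')\ge e^{-W_{8C}(t)}\qquad\text{a.e. on }[t_1,+\infty).
\]
Thus $(V_W)$ fails, and i) is proved.

\subsection{Existence when \eqref{KOs} fails}

By Proposition \ref{pr_model} with $\zeta\equiv1$, part ii) follows from the next lemma.

\begin{lemma}
If \eqref{KOs} fails, there is a profile with integrable density.
\end{lemma}

\begin{proof}
Since \eqref{KOs} fails, $\varphi$ is unbounded. For $k\ge0$ define $v_k$ by $\varphi(v_k)=\exp(2^{k+2})$. We build the profile in stages. During stage $k$ its slope lies in $[v_k,v_{k+1}]$ and $G$ grows by at most $2^k$.

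For $s\ge1$ and $\tau>0$ let
\[
P_k(s,\tau)=\min\{v\in[v_k,v_{k+1}]:2^k\Psi(v)\ge\tau f(s)\},\qquad\min\emptyset=+\infty .
\]
This is non-decreasing in $s$. Put $s_0=1$. Given $s_k$, let $\tau_k$ be the largest number $\tau\in\{1,\frac12,\frac14,\dots\}$ such that
\[
\int_{s_k}^{+\infty}\frac{\mathrm ds}{P_k(s,\tau)}>\tau .
\]
It exists because $P_k(\cdot,\tau)=v_k$ on $[s_k,s_k+1]$ for small $\tau$. Define $s_{k+1}$ by
\begin{equation}\label{stage}
\int_{s_k}^{s_{k+1}}\frac{\mathrm ds}{P_k(s,\tau_k)}=\tau_k .
\end{equation}
By monotonicity, $P_k(\cdot,\tau_k)$ is finite on $[s_k,s_{k+1}]$. By the maximality of $\tau_k$,
\begin{equation}\label{maximal}
\int_{s_k}^{+\infty}\frac{\mathrm ds}{P_k(s,2\tau_k)}\le2\tau_k\qquad\text{whenever }\tau_k<1 .
\end{equation}

We claim that $\sum\tau_k=+\infty$. Suppose not. Then $\tau_k<1$ for $k\ge k_0$. Define $\theta=0$ on $(0,\varphi(v_{k_0}))$, and
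\[
\theta=\theta_k:=\inf_{j\ge k}\frac{2^j}{2\tau_j}\qquad\text{on }[\varphi(v_k),\varphi(v_{k+1})),\quad k\ge k_0 .
\]
This function is non-decreasing and right-continuous. It is admissible, since
\[
\int_{\varphi(v_{k_0})}^{+\infty}\frac{\mathrm dy}{y\,\theta(y)}=\sum_{k\ge k_0}\frac{2^{k+2}}{\theta_k}\le\sum_{k\ge k_0}2^{k+2}\sum_{j\ge k}2^{1-j}\tau_j\le16\sum_j\tau_j .
\]

Let $s\ge1$, and suppose that $v=K_\theta^{-1}(f(s))$ is finite. Then $v\in[v_k,v_{k+1})$ for some $k\ge k_0$, and $K_\theta(v)\ge f(s)$ by right-continuity. Hence $2^k\Psi(v)\ge2\tau_kf(s)$, so that $v\ge P_k(s,2\tau_k)$. We use this bound when $s\ge s_k$. If instead $s<s_k$, then $s\in[s_j,s_{j+1})$ for some $j<k$, and $v\ge v_{j+1}\ge P_j(s,\tau_j)$. In all cases,
\[
\frac1{K_\theta^{-1}(f(s))}\le\sum_{k\ge k_0}\frac{\mathbf 1_{[s_k,+\infty)}(s)}{P_k(s,2\tau_k)}+\sum_{j\ge0}\frac{\mathbf 1_{[s_j,s_{j+1})}(s)}{P_j(s,\tau_j)} .
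\]
By \eqref{stage} and \eqref{maximal}, the integral of the right-hand side is at most $3\sum\tau_k$. So \eqref{KOs} holds, a contradiction. The claim is proved.

Let $t_k=1+\sum_{j<k}\tau_j$, so that $t_k\to+\infty$. Define $\alpha$ on $[t_k,t_{k+1}]$ implicitly by
\[
t-t_k=\int_{s_k}^{\alpha(t)}\frac{\mathrm ds}{P_k(s,\tau_k)} .
\]
By \eqref{stage}, this is a profile on $[1,+\infty)$. Almost everywhere on $[t_k,t_{k+1}]$ we have $\alpha'=P_k(\alpha,\tau_k)\ge v_k$ and $G'=f(\alpha)/\Psi(\alpha')\le2^k/\tau_k$. It follows that $G\le2^{k+1}$ on this interval, and there
\[
a\le\exp(2^{k+1}-2^{k+2})=\exp(-2^{k+1}).
\]
Since $\tau_k\le1$, the density is integrable.
\end{proof}

\subsection{End of the proof}

To prove iii), let $y$ solve \eqref{V}. By the second inequality in \eqref{V}, $y$ is a profile. By the first one and the regularity of $W$,
\[
G(t)\le\int_{t_0}^t\frac{W_C(s)}s\dd s\le c+\frac{W_C(t)}\delta
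\]
for some constant $c$. Hence $a\le\exp(c+(1+1/\delta)W_C)$. With $C'=(3+1/\delta)C$ we get
\[
e^{-W_{C'}}a\le e^{c-2W_C}\le e^c(2+t)^{-2}.
\]
Proposition \ref{pr_model} with $\zeta=e^{-W_{C'}}$ and Lemma \ref{lem_vol} give the required model. The proof of Theorem \ref{th_main} is complete.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th_main}, it suffices to show that \eqref{KOs} implies $(V_W)$ for $W(t)=1+t$. A solution of \eqref{V} satisfies $\Psi(y')\ge cf(y)$ for some $c>0$. Since $\Psi(0^+)=0$, the slope $y'$ is bounded away from zero, so $y\to+\infty$. Then $\Psi(y')\to+\infty$, hence $y'\to+\infty$ and $\theta(\varphi(y'))\to+\infty$, these limits being taken outside a null set. So $y'\ge1$ and $K_\theta(y')\ge f(y)$ a.e. on a half-line. This contradicts the estimate \eqref{E2} applied to $y$.
\end{proof}

\section{Proof of Theorem \ref{th_p}}

We first make the two conditions explicit. For $\chi>0$ we write
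\[
\beta=\frac\chi{1+\chi},\qquad m(s)=\int_s^{+\infty}f^{-1/\chi}\in(0,+\infty],
\]
and we note that $\beta/\chi=1-\beta$.

\begin{lemma}\label{lem_V}
Assume \eqref{F}. Suppose that $\Psi(t)=t^\chi$, and that $\varphi(t)\ge t^N$ near $0$ for some $N\ge1$. Then $(V_W)$ holds if and only if
\[
f^{-1/\chi}\in L^1(+\infty)\qquad\text{and}\qquad(t/W)^{1/\chi}\notin L^1(+\infty).
\]
\end{lemma}

\begin{proof}
A solution of \eqref{V} satisfies $y'f(y)^{-1/\chi}\ge(t/W_C)^{1/\chi}$. Integrating, we see that the two conditions exclude it.

For the converse take $t_0$ large and $y(t_0)=1$. If the first condition fails, the solution of $y'=(tf(y))^{1/\chi}$ is global and satisfies \eqref{V} with $C=1$. If the second fails, let $y'=(f(2)\,t/W)^{1/\chi}+t^{-2}$. Then $y\le2$, and \eqref{V} holds with $C=2N$.
\end{proof}

The lemma also covers the mean curvature operator with $l(t)=t^{1-\chi}/\sqrt{1+t^2}$, $0<\chi\le1$. There \eqref{KOs} is automatic, so for regular $W$ these two integral conditions are the complete answer.

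\begin{lemma}\label{lem_omega}
Let $f$ be positive and continuous on $\R^+$, and let $\Lambda:[1,+\infty)\to\R_0^+$ be an increasing $C^1$ diffeomorphism. The following are equivalent:
\begin{itemize}
\item[a)] $(m/\Lambda)^\beta\Lambda'\in L^1(+\infty)$;
\item[b)] there is a positive non-decreasing function $\omega$, defined near $+\infty$, such that $1/\omega\in L^1(+\infty)$ and $(\omega(\Lambda)/f)^{1/\chi}\in L^1(+\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each condition implies that $m$ is finite. Set $m_k=m(\Lambda^{-1}(2^k))$ and $d_k=m_k-m_{k+1}$. Since $m$ is decreasing, a) is equivalent to
\begin{equation}\label{series}
\sum_k2^{k(1-\beta)}m_k^\beta<+\infty .
\end{equation}
If this holds, let $\omega=(2^k/m_k)^\beta$ on $[2^k,2^{k+1})$. The two integrals in b) are then equal to $\sum2^{k(1-\beta)}m_k^\beta$ and $\sum(2^k/m_k)^{1-\beta}d_k$. Both converge, because $d_k\le m_k$.

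Conversely, assume b) and put $\omega_k=\omega(2^k)$ for large $k$. By monotonicity, $\sum2^k/\omega_k$ and $\sum\omega_k^{1/\chi}d_k$ converge. H\"older's inequality gives
\[
\sum_k2^{k(1-\beta)}d_k^\beta\le\Big(\sum_k\frac{2^k}{\omega_k}\Big)^{1-\beta}\Big(\sum_k\omega_k^{1/\chi}d_k\Big)^\beta<+\infty .
\]
Since $m_k^\beta\le\sum_{j\ge k}d_j^\beta$, we obtain \eqref{series} by exchanging the order of summation.
\end{proof}

We turn to \eqref{plap}, for which $\varphi(t)=t^{p-1}$ and $\Psi(t)=t^\chi$. Condition iii) of the theorem is a) with $\Lambda=\log$. In the rest of this section, b) refers to this choice of $\Lambda$.

\medskip
\emph{Condition b) is equivalent to \eqref{KOs}.} Given $\omega$, define $\theta$ by $\theta(t^{p-1})=\omega(\frac12\log t)$ for large $t$, and $\theta=0$ otherwise. This function is admissible. If $s$ is large and $K_\theta(t)\ge f(s)$, then either $t\ge s^2$ or $t^\chi\omega(\log s)\ge f(s)$. Thus
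\[
\frac1{K_\theta^{-1}(f(s))}\le\frac1{s^2}+\Big(\frac{\omega(\log s)}{f(s)}\Big)^{1/\chi},
\]
and \eqref{KOs} follows.

Conversely, assume \eqref{KOs} and let $P(s)=K_\theta^{-1}(f(s))$. This function is finite and non-decreasing, and $1/P\in L^1(+\infty)$. Hence $P(s)\ge2s$ for large $s$. For such $s$,
\[
f(s)>K_\theta(P(s)/2)\ge(P(s)/2)^\chi\,\theta(s^{p-1}).
\]
So b) holds with $\omega(x)=\theta(e^{(p-1)x})$.

\medskip
\emph{The equivalences.} Assume iii), and let $M$ satisfy \eqref{grig}. Then \eqref{KOs} holds and $m$ is finite. By Lemmas \ref{lem_vol} and \ref{lem_V}, $(V_W)$ holds for $W=W^M$. Theorem \ref{th_main} i) gives the Liouville property on $M$, which proves i). The implication i) $\Rightarrow$ ii) is trivial, and ii) $\Rightarrow$ iii) follows from Theorem \ref{th_main} ii). The last assertion of the theorem follows from Lemma \ref{lem_V} and Theorem \ref{th_main} iii).

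\medskip
\emph{Comparison with \eqref{KO}.} Here $K(t)$ is a multiple of $t^{1+\chi}$. As $f$ is non-decreasing, \eqref{KO} is equivalent to $(sf(s))^{\beta-1}\in L^1(+\infty)$. For any positive $\omega$,
\[
(sf(s))^{\beta-1}=\Big[\frac1{s\,\omega(\log s)}\Big]^{1-\beta}\Big[\Big(\frac{\omega(\log s)}{f(s)}\Big)^{1/\chi}\Big]^\beta .
\]
So b) implies \eqref{KO}, by H\"older's inequality. If $f(s)/s^\chi$ is eventually non-decreasing, we may take $\omega(\log s)=(f(s)/s^\chi)^{1-\beta}$. Both brackets then equal $(sf(s))^{\beta-1}$, and \eqref{KO} implies b).

It remains to separate the two conditions. Let
\[
t_k=\exp(2^k),\qquad c_k=k^{2(1+\chi)}t_k^\chi .
\]
Since $c_k/c_{k-1}\to+\infty$, there is a smooth strictly increasing $f$, with $f(0)=0$, such that $c_k\le f\le2c_k$ on $[2t_{k-1},t_k]$ for all large $k$. Then
\[
\int_{2t_{k-1}}^{2t_k}(sf(s))^{\beta-1}\dd s\le Cc_k^{\beta-1}t_k^\beta=\frac C{k^2},
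\]
so \eqref{KO} holds. On the other hand, for large $k$,
\[
m_{k-1}\ge(t_k-2t_{k-1})(2c_k)^{-1/\chi}\ge c\,k^{-2/\beta}.
\]
Hence the series \eqref{series} diverges and iii) fails. This completes the proof.

\section{Further differential inequalities}\label{sec_more}

Theorem \ref{th_rad} does not require a positive right-hand side. We apply it to
\begin{equation}\label{minus}
\Delta^\varphi u\ge\frac{f(u)\,l(|\nabla u|)}{(1+r)^\sigma}-h(u)\,g(|\nabla u|).
\end{equation}
For $\sigma=0$ and $l\equiv1$ this is the second class of inequalities studied in \cite{MMMR}.

\subsection{Assumptions and non-existence}

We keep \eqref{Phi} and \eqref{L}. For some $\chi>0$, $0\le\sigma<1+\chi$ and $D,N>0$ we assume
\begin{equation}\label{H}\tag{$H$}
\begin{cases}
f,h\in C^0(\R^+),\quad f>0,\quad h\ge0;\\
g\in C^0(\R_0^+),\quad 0\le g(t)\le t\varphi(t);\\
\Psi(t)\le Dt^\chi,\quad\varphi(t)\le D(1+t)^N\quad\text{on }\R^+ .
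\end{cases}
\end{equation}
No monotonicity of $f$ or $h$ is needed. The function $h$ enters the Keller--Osserman condition through
\[
\Lambda(s)=\log s+\int_1^sh .
\]

\begin{theorem}\label{th_more}
Assume \eqref{Phi}, \eqref{L}, \eqref{H} and
\begin{equation}\label{KOh}\tag{$\widehat{KO}{}^*$}
\int^{+\infty}\Big(\frac1{\Lambda(t)}\int_t^{+\infty}\frac{\mathrm ds}{f(s)^{1/\chi}}\Big)^{\frac\chi{1+\chi}}\Lambda'(t)\dd t<+\infty .
\end{equation}
Then \eqref{minus} has the Liouville property on every complete manifold such that
\begin{equation}\label{grigs}
\Big(\frac{R^{1-\sigma}}{\log(2+\mu(B_R))}\Big)^{1/\chi}\notin L^1(+\infty).
\end{equation}
\end{theorem}

\begin{proof}
We may take $g(t)=t\varphi(t)$, and then \eqref{B} holds. Suppose that there is a non-trivial solution, and let $W=W^M$. Lemma \ref{lem_vol} and Proposition \ref{pr_profile} give a profile with $e^{-W_C}a$ integrable. We may assume $t_0\ge1$. We have
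\[
G=G_0-\int_{\alpha(t_0)}^{\alpha}h,\qquad G_0(t_0)=0,\qquad G_0'\ge c\,t^{-\sigma}f(\alpha)(\alpha')^{-\chi}.
\]
Let $\lambda=1-\sigma/(1+\chi)\in(0,1]$. We use the variable $x=t^\lambda$, denote $\mathrm d/\mathrm dx$ by a dot, and measure sets with $\mathrm dx$. Put $\widehat W(x)=W_C(x^{1/\lambda})$. Then $\mathrm dx\le\mathrm dt$, $\alpha'\le\dot\alpha$, and
\begin{equation}\label{Gdot}
\dot G_0\ge c\,f(\alpha)\,\dot\alpha^{-\chi}.
\end{equation}

Take $\omega$ from Lemma \ref{lem_omega}, and choose $s_1\ge2$ such that $\omega(\Lambda(s))$ is defined for $s\ge s_1$. The sets
\[
\{\varphi(\alpha')<e^{G-\widehat W}\},\qquad\{\dot\alpha>1+\alpha^2\},\qquad
\Big\{\alpha\ge s_1,\ \dot\alpha^\chi\ge\frac{f(\alpha)}{\omega(\Lambda(\alpha))}\Big\}
\]
have finite measure. For the first this follows from the integrability of $e^{-W_C}a$. For the other two we argue as in \eqref{E2}. Let $E$ be their union. Outside $E$, for some constant $A$,
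\[
G_0\le\widehat W+\int_{\alpha(t_0)}^\alpha h+\log\varphi(1+\alpha^2)\le\widehat W+A\,\Lambda(\max\{\alpha,2\}).
\]
Suppose that $x\notin E$ is large and that $G_0(x)>2\widehat W(x)$. Then $\alpha\ge s_1$ and $\Lambda(\alpha)\ge G_0/(2A)$ at $x$. By \eqref{Gdot},
\[
\dot G_0\ge c\,\omega(\Lambda(\alpha))\ge c\,\omega\big(G_0/(2A)\big).
\]
Since $1/\omega\in L^1(+\infty)$ and $G_0$ is increasing, the set $\{G_0>2\widehat W\}$ has finite measure.

As in \eqref{dyadic}, for large $R$ we have $\dot G_0\le4\widehat W(4R)/R$ on a subset of $[R,2R]$ of measure at least $R/2$. Using \eqref{Gdot} again,
\[
\int_R^{2R}\frac{\dot\alpha}{f(\alpha)^{1/\chi}}\dd x\ge c\,R\Big(\frac R{\widehat W(4R)}\Big)^{1/\chi}.
\]
We sum over $R=2^j$. Since $f^{-1/\chi}\in L^1(+\infty)$, we find that $(x/\widehat W(x))^{1/\chi}\in L^1(+\infty)$. In the variable $t$ this reads $(t^{1-\sigma}/W(t))^{1/\chi}\in L^1(+\infty)$. By Lemma \ref{lem_vol} ii), this contradicts \eqref{grigs}.
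\end{proof}

For $h\equiv0$ the hypotheses are met if $f(t)\ge ct^k$ for large $t$, with $k>\chi$, and
\[
\liminf_{R\to+\infty}\frac{\log\mu(B_R)}{R^{1+\chi-\sigma}}<+\infty .
\]
These are the assumptions of the volume growth theorems in \cite{PRS,BMPR}, within our range of $\chi$ and $\sigma$.

For an example with $h\not\equiv0$, consider $\Delta_pu\ge u^k-|\nabla u|^q$ with $0<q\le p$. We have $t^q\le\frac12s^k+Cs^{k(1-p/q)}t^p$. So we can use $\chi=p-1$, $f(s)=s^k/2$ and $h(s)=Cs^{k(1-p/q)}$. If $k>\max\{q,p-1\}$, then for large $s$ we have $m^\chi\Lambda\le Cs^{-\eps}$ for some $\eps>0$, and $\Lambda\le Cs$. The integrand in \eqref{KOh} equals $(m^\chi\Lambda)^{1-\beta}\Lambda'/\Lambda$, so it is integrable. The Liouville property therefore holds under \eqref{grig}.

\subsection{An existence result for large gradient terms}

A bound on $g$ similar to the one in \eqref{H} is used in \cite{MMMR} to construct a supersolution. Under volume assumptions alone such a bound is necessary, however fast $f$ grows.

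\begin{proposition}\label{pr_nat}
Assume \eqref{Phi}. Let $f,h\in C^0(\R^+)$ be positive, and let $0\le g\in C^0(\R_0^+)$ satisfy
\[
g(0)=0,\qquad\limsup_{t\to+\infty}\frac{g(t)}{t\varphi(t)}=+\infty .
\]
Then $\Delta^\varphi u\ge f(u)-h(u)g(|\nabla u|)$ has a positive non-constant $C^1$ solution on some model of finite volume.
\end{proposition}

\begin{proof}
Condition \eqref{B} holds because $g(0)=0$. Given numbers $v_k\ge1$ for $k\ge1$, define a profile by $\alpha(1)=1$, $\alpha'=v_k$ on $[k,k+1/v_k]$, and $\alpha'=1$ elsewhere. Then $1\le\alpha(t)\le2t$, whatever the $v_k$ are. For $t\in[k+1,k+2]$ it follows that
\[
G(t)\le\frac{k+1}{\varphi(1)}\max_{[1,2k+4]}f-\frac{g(v_k)}{v_k\varphi(v_k)}\min_{[1,2k+4]}h .
\]
Choose $v_k$ so that the right-hand side is at most $-k$. Then $a\le e^{-k}/\varphi(1)$ on $[k+1,k+2]$, and Proposition \ref{pr_model} applies with $\zeta\equiv1$.
\end{proof}

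\end{document}
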